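\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{On Eigenvalue Rigidity and Volume Independence in QCD$_{1+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large $N$ limit of QCD$_{1+1}$ on a circle is derived from the full
continuum Hamiltonian, without freezing the gauge eigenvalues and without a
Hartree-Fock ansatz. In all states with energy of order $N$, the eigenvalues
stay at a bounded mean square distance from the center of their fundamental
domain. For every circumference, coupling, quark mass and temperature, the
free energy per color and unit length is proved to converge to the
Bars-Green vacuum energy density of the infinite line. For massive quarks,
the smeared quark bilinears converge as well.

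\medskip\noindent
Keywords: QCD in one space dimension, Large $N$ limit, Volume independence.
\end{abstract}
\maketitle

Whether quarks force the gauge eigenvalues of QCD$_{1+1}$ on a circle to be
``decompactified'' is a question going back to \cite{wad1,wad2}. In
\cite{wad2}, it was concluded that the quarks modify the large $N$ saddle
point of the gauge field at leading order. Engelhardt \cite{eng} pointed out
that the zeros of the Haar measure keep the eigenvalues within one
fundamental domain, so that no decompactification is needed. This does not
yet vindicate large $N$ counting, since a fundamental domain accommodates
every eigenvalue density, however strongly peaked. Here, the large $N$
problem itself is treated. It will be proved that the eigenvalues stay near
the center of the domain, and that, for any circumference and temperature,
the theory reproduces at order $N$ the vacuum energy of the 't~Hooft model
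\cite{thooft} on the infinite line.

This picture is due to Sch\"on and Thies \cite{schoen}. They obtained it by
freezing the eigenvalues at equally spaced values, treating the quarks in
the Hartree-Fock approximation, and making an ansatz for the Bogoliubov
angle; the errors of these steps were not controlled. Bringoltz
\cite{bring} studied the lattice theory with the formal coherent state
method of \cite{yaffe}, and temperature independence was argued for in
\cite{mcl}. The general arguments for volume independence \cite{ek}
presuppose unbroken center and translation symmetries. To the author's
knowledge, no proof has been given. Below, none of these assumptions is
made, and the ultraviolet cutoff is removed before $N\to\infty$. The main new
tool is a pair of inequalities, (\ref{far}) and (\ref{near}), which bound the
Coulomb energy of an arbitrary state from below by that of a translation
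invariant Slater determinant.

The Hamiltonian is the standard one \cite{lenz,schoen}. The gauge group is
$SU(N)$, the circumference is $L$, and there are $N_f$ flavors of fundamental
Dirac quarks of mass $m\ge0$. The parameters $L$, $m$, $N_f$ and
$\gamma=g^2N>0$ are fixed, and $c,C$ denote positive constants independent of
$N$. The Wilson line $U$ around the circle has eigenvalues $e^{i\lambda_i}$,
with $\lambda$ in the fundamental domain
\begin{equation}
{\cal A}=\Big\{\sum_i\lambda_i=0,\ \
\lambda_1<\dots<\lambda_N<\lambda_1+2\pi\Big\}.
\end{equation}
This domain carries the probability measure $d\mu\propto J\,d\lambda$, where
$J=\prod_{i<j}\sin^2\frac12(\lambda_i-\lambda_j)$. Its center is the point
$\lambda_i^0=\pi(2i-N-1)/N$.

The quark modes are $\psi_{is}$, where $i$ is the color and $s=(n,f,\sigma)$
collects a Fourier index, the flavor and the chirality. The two chiralities
form a doublet $\psi_{inf}$. Fock space is built on the reference sea in
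which the modes with $\sigma(n+\frac12)<0$ are filled. Gauss' law selects the
subspace in which the normal ordered charges of all $N$ colors agree. Define
\begin{equation}
p_{in}=\frac{2\pi n+\lambda_i}{L},\qquad
k_{ijr}=p_{i,n+r}-p_{jn},\qquad
\rho_{ijr}=\sum_{n,f}\psi^\dagger_{i,n+r,f}\,\psi_{jnf}.
\end{equation}
Let $\omega(p)=\sqrt{p^2+m^2}$ and $\theta_0(p)=\arctan(p/m)$, with
$\theta_0=\frac\pi2\operatorname{sgn}p$ for $m=0$. The number of quarks plus
antiquarks in a doublet, relative to a Bogoliubov angle $\theta$, and the
free excitation energy are
\begin{equation}
\nu_{inf}(\theta)=1+\psi^\dagger_{inf}
(\sigma_3\sin\theta+\sigma_1\cos\theta)\psi_{inf},\qquad
T_i=\sum_{n,f}\omega(p_{in})\,\nu_{inf}(\theta_0(p_{in})),\qquad
T=\sum_iT_i .
\end{equation}
On the four states of a doublet, one checks
\begin{equation}
0\le\nu(\theta)\le2\nu(\theta')+(\theta-\theta')^2 .
\label{nu}
\end{equation}
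Hence the forms $1+T$ at different $\lambda$ are equivalent and have a common
domain ${\cal Q}$ in the Gauss law subspace. If $\theta(p)=\theta_0(p)$ for
large $|p|$, then $\Phi_\theta(\lambda)\in{\cal Q}$ denotes the Slater
determinant annihilated by all $\nu_{inf}(\theta(p_{in}))$.

Writing $\la\,\cdot\,\ra$ for the value of a quadratic form in a normalized
state, the eigenvalue and quark kinetic energies are
\begin{equation}
\la H_{KIN}\ra=\frac{g^2L}{4}\int d\mu\,\|\nabla\Psi(\lambda)\|^2,\qquad
H_F=T+N_f\sum_iv(\lambda_i).
\end{equation}
The gradient is taken in the hyperplane $\sum\lambda_i=0$. The Casimir energy
$v(\lambda)=\frac{2m}{\pi}\sum_{l\ge1}K_1(lmL)\,l^{-1}\cos l\lambda$ is
understood as a limit for $m=0$. It is continuous and periodic, with mean
zero. The Coulomb interaction with a cutoff $\Lambda\ge1$ on the momentum
transfer is
\begin{equation}
V_\Lambda=\frac{g^2}{4L}\sum_{i\ne j}\Bigg[
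\sum_{|k_{ijr}|\le\Lambda}\frac{\rho_{ijr}^\dagger\rho_{ijr}}{k_{ijr}^2}
+\frac1{2N}\sum_{0<|k_{iir}|\le\Lambda}
\frac{(\rho_{iir}-\rho_{jjr})^\dagger(\rho_{iir}-\rho_{jjr})}{k_{iir}^2}
\Bigg].
\end{equation}
Its vacuum energy diverges logarithmically. The divergence is removed by
subtracting an energy density which does not depend on $L$. With
\begin{equation}
S_\theta(k)=\int\frac{dp}{2\pi}\sin^2\frac{\theta(p+k)-\theta(p)}2,\qquad
c_\Lambda=\int_{1<|k|\le\Lambda}\frac{dk}{2\pi}\frac{S_{\theta_0}(k)}{k^2},
\end{equation}
set
\begin{equation}
h_\Lambda=H_F+V_\Lambda-\frac{g^2}{4}(N^2-1)LN_fc_\Lambda,\qquad
h=\lim_{\Lambda\to\infty}h_\Lambda,\qquad H=H_{KIN}+h .
\end{equation}
More precisely, $H$ is the self-adjoint operator obtained by closing this
form on the Lipschitz maps ${\cal A}\to{\cal Q}$. The limit and the closure
are justified below.\footnote{No novelty is claimed for the existence of the
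theory at fixed $N$; see \cite{lang} for massless quarks. What matters here
is that the estimates are uniform in $N$.} The bottom of the spectrum of $H$
is denoted by $E_N$.

The limit will be expressed through the Bars-Green functional \cite{bars} of
the infinite line, ${\cal E}=\lim_{\Lambda\to\infty}{\cal E}_\Lambda$, where
\begin{equation}
{\cal E}_\Lambda[\theta]=\tau[\theta]+\frac\gamma4\Bigg(
\int_{|k|\le\Lambda}\frac{dk}{2\pi}\frac{S_\theta(k)}{k^2}-c_\Lambda\Bigg),
\qquad
\tau[\theta]=\int\frac{dp}{2\pi}\,(\omega-p\sin\theta-m\cos\theta).
\end{equation}
Let $\varepsilon$ be the infimum of ${\cal E}$ over measurable
$\theta:\mathbb R\to[-\frac\pi2,\frac\pi2]$ with $\tau[\theta]<\infty$. It
depends only on $m$ and $\gamma$.

\medskip\noindent
{\bf Theorem.} {\it For all $L>0$, $\gamma>0$, $m\ge0$ and $N_f\ge1$, the
following statements hold.

(a) In every state of finite energy,
\begin{equation}
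\Big\la\sum_i(\lambda_i-\lambda_i^0)^2\Big\ra\le
C+\frac{64}{\gamma L}\frac{\la H\ra}{N}.
\label{parta}
\end{equation}
In particular, if $\la H\ra=O(N)$, then
$\la|N^{-1}\tr U^l|^2\ra=O(l^2/N)$ for $0<l<N$.

(b) For every $\beta>0$,
\begin{equation}
\lim_{N\to\infty}\frac{E_N}{NL}
=-\lim_{N\to\infty}\frac{\ln\Tr e^{-\beta H}}{\beta NL}
=N_f\,\varepsilon .
\end{equation}

(c) If $m>0$, then ${\cal E}$ has a unique minimizer $\theta_*$. In any
sequence of states with $\la H\ra=E_N+o(N)$, which includes the ground states
and the Gibbs states at any fixed $\beta$,
\begin{equation}
\frac1{NL}\sum_{i,n}\la\psi^\dagger_{inf}\,a(p_{in})\,\psi_{inf}\ra
\longrightarrow\int\frac{dp}{2\pi}\,\tr\Big[a(p)\,
\frac{1-\sigma_3\sin\theta_*(p)-\sigma_1\cos\theta_*(p)}{2}\Big]
\label{partc}
\end{equation}
for each flavor and each continuous $2\times2$ matrix function $a$ of compact
support.}
\medskip

The diameter of ${\cal A}$ is of order $\sqrt N$, so (a) is much stronger
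than confinement to ${\cal A}$. The operators in (c) are the gauge invariant
quark bilinears, averaged over position and smeared in the length of the
connecting Wilson line, which may wind around the circle. Only pure states
will be considered in the proof. Mixed states are covered by purifying them
with an auxiliary space on which no operator acts.

The first task is to control the cutoff. The required estimate is that, for
$\Lambda'\ge\Lambda\ge1$ and all $\lambda$,
\begin{equation}
\pm(h_{\Lambda'}-h_\Lambda)\le C\Lambda^{-1/2}(N+T).
\label{uv}
\end{equation}
Fix $\lambda$ and $i\ne j$, and let $R$ be either $\rho_{ijr}$ or, for
$r\ne0$, $\rho_{iir}-\rho_{jjr}$. Take a normalized $\Phi\in{\cal Q}$ and put
$W=\la1+T_i+T_j\ra$. In terms of quarks and antiquarks over the free vacuum
$\Omega=\Phi_{\theta_0}$, one has
\[
R=P^\dagger+P'+D .
\]
Here $P^\dagger=\sum_ac_aP_a^\dagger$ creates pairs in mutually disjoint
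pairs of modes, with Fourier indices $n+r$ and $n$. The operator $P'$ is a
sum of pair annihilators of the same kind, and $D$ is the second quantization
of an operator of norm at most one. The moduli of the pair coefficients are
$|\sin\frac12(\theta_0(p+k)-\theta_0(p))|$, where $k$ is the momentum
transfer. Since $\theta_0$ is monotone and bounded,
$\|R\Omega\|^2=\sum|c_a|^2\le C(1+|r|)$.

By the Pauli principle, the number ${\cal N}$ of excitations of the colors
$i,j$ obeys ${\cal N}^2\le C(1+T_i+T_j)$. Therefore
$\|D\Phi\|^2\le\la{\cal N}^2\ra\le CW$. Every pair has
$|n+r|+|n|\ge|r|$, so $(1+|r|)\sum_a\|P_a\Phi\|^2\le CW$. The Cauchy-Schwarz
inequality then gives $\|P\Phi\|^2\le CW$, and likewise $\|P'\Phi\|^2\le CW$.
These bounds also show that the series defining $R\Phi$ converges. Finally,
$\la[P,P^\dagger]\ra$ differs from $\sum|c_a|^2$ by at most
$\la{\cal N}\ra$. Altogether,
\begin{equation}
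\big|\,\|R\Phi\|^2-\|R\Omega\|^2\big|\le C(1+|r|)^{1/2}\,W .
\end{equation}
After summing with the weights $g^2/k^2$ over $|k|>\Lambda$ and over the
colors, this is bounded by the right hand side of (\ref{uv}).

It remains to compare the vacuum terms with the subtraction. Each
$\|R\Omega\|^2$ is a Riemann sum of a function whose total variation is
bounded uniformly in $k$. It equals $N_fLS_{\theta_0}(k)+O(1)$ for the first
type of $R$, and twice this for the second. Moreover, $S_{\theta_0}$ is
Lipschitz, so $S_{\theta_0}(k)/k^2$ restricted to $\Lambda<|k|\le\Lambda'$
has total variation $O(1/\Lambda)$. The sum over $r$ can thus be replaced by
$L\int dk/2\pi$, with a total error $O(N/\Lambda)$. The two types of $R$
contribute the color factors $N^2-N$ and $N-1$, which add up to that of the
subtraction. This proves (\ref{uv}).

Now fix $\Lambda_0$ such that the coefficient in (\ref{uv}) is at most
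$\frac12$. The form $H_{KIN}+T+V_{\Lambda_0}$ is a sum of closable nonnegative
forms. It is finite on Lipschitz maps because $J$ cancels the poles $1/k^2$.
It differs from $H$ by a form bounded by $T/2+CN$. Hence $H$ is closable, and
\begin{equation}
h\ge\tfrac12T+V_{\Lambda_0}-CN\quad\mbox{for every }\lambda,\qquad
H\ge H_{KIN}+\tfrac12T+V_{\Lambda_0}-CN .
\label{stab}
\end{equation}
The functional ${\cal E}$ obeys a similar estimate. For any real $\theta$,
the triangle inequality gives
\[
|S_\theta^{1/2}-S_{\theta_0}^{1/2}|\le
2\|\sin\tfrac12(\theta-\theta_0)\|_{L^2}\le C(1+\tau[\theta])^{1/2}.
\]
Since $S_{\theta_0}(k)\le C|k|$, it follows that ${\cal E}$ is well defined
and bounded below. Whenever it is finite,
\begin{equation}
|{\cal E}[\theta]-{\cal E}_\Lambda[\theta]|\le
C\Lambda^{-1/2}(1+\tau[\theta]).
\label{uvbg}
\end{equation}

With the Hamiltonian under control, one can turn to the eigenvalues and use
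the well-known convexity of $-\ln J$. Its Hessian in a direction $\xi$ with
$\sum\xi_i=0$ is
\[
\sum_{i<j}\frac{(\xi_i-\xi_j)^2}{2\sin^2\frac12(\lambda_i-\lambda_j)}
\ge\frac N2|\xi|^2 ,
\]
and its gradient vanishes at $\lambda^0$. For $\xi=\lambda-\lambda^0$, one
therefore has $-\xi\cdot\nabla\ln J\ge N|\xi|^2/2$. Integrate the divergence
of $\xi\|\Psi\|^2J$ over ${\cal A}$. There is no boundary term, since $J=0$
on the boundary, and so
\[
\frac N2\la|\xi|^2\ra\le N-1+2\la|\xi|^2\ra^{1/2}
\Big(\int d\mu\,\|\nabla\Psi\|^2\Big)^{1/2}.
\]
This implies
\begin{equation}
\la|\xi|^2\ra\le4+\frac{64}{\gamma L}\frac{\la H_{KIN}\ra}{N},
\label{rigid}
\end{equation}
and (\ref{parta}) follows from (\ref{stab}). For $0<l<N$, the trace $\tr U^l$
vanishes at $\lambda^0$, so $|\tr U^l|\le l\sqrt N|\xi|$. This completes (a).

A uniform version will also be needed. If $\xi_i=\eta>0$, the ordering of the
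eigenvalues gives $\xi_{i+l}\ge\eta-2\pi l/N$ for $l\ge0$, with indices taken
modulo $N$. The case $\xi_i<0$ is symmetric. Thus
$|\xi|^2\ge cN\max_i|\xi_i|^3$. Consequently, if $\la H_{KIN}\ra=O(N)$, the set
\begin{equation}
{\cal A}_0=\{\lambda:\ \max_i|\lambda_i-\lambda_i^0|\le N^{-1/6}\}
\end{equation}
has probability $1-O(N^{-1/2})$.

An upper bound on $E_N$ now follows from the trial state suggested by
\cite{schoen}. Let $\theta$ be smooth and equal to $\theta_0$ for large $|p|$,
and take $\Psi(\lambda)=\Phi_\theta(\lambda)$ with real spinors. This is a
Lipschitz map into ${\cal Q}$, and
\[
\|\partial_i\Phi_\theta\|^2=\frac{N_f}{4L^2}\sum_n\theta'(p_{in})^2\le C .
\]
Hence $\la H_{KIN}\ra=O(1)$. Furthermore, $\la T\ra=O(N)$, and at fixed
$\lambda$,
\[
\|\rho_{ijr}\Phi_\theta\|^2=N_f\sum_n
\sin^2\tfrac12\big(\theta(p_{i,n+r})-\theta(p_{jn})\big)\le Ck_{ijr}^2 .
\]
The second term of $V_\Lambda$ contributes only $O(1)$. Up to the subtraction
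and an error $O(1/N)$, the energy $h_\Lambda/N$ is therefore an average over
one and two eigenvalues of bounded, piecewise continuous functions. By
(\ref{rigid}), the eigenvalue density tends in probability to the uniform one
on $[-\pi,\pi]$. Each sum $(NL)^{-1}\sum_{i,n}$ then becomes $\int dp/2\pi$,
and $\la h_\Lambda\ra/NL\to N_f{\cal E}_\Lambda[\theta]$. Letting
$\Lambda\to\infty$ with (\ref{uv}) gives
$\limsup E_N/NL\le N_f{\cal E}[\theta]$.

Such angles suffice. Fix one of them, $\theta_1$. If $|\theta|\le\pi/2$ and
${\cal E}[\theta]<\infty$, the bound $\sin^2(x/2)\ge x^2/\pi^2$ for
$|x|\le\pi$ shows that $\theta-\theta_1\in H^{1/2}\cap L^2(|p|\,dp)$. Smooth
functions of compact support are dense in this space. Both $\tau$ and
${\cal E}_\Lambda$ are continuous in its norm, and by (\ref{uvbg}) so is
${\cal E}$. Therefore
\begin{equation}
\limsup_{N\to\infty}\frac{E_N}{NL}\le N_f\,\varepsilon .
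\label{upper}
\end{equation}

The lower bound is the main point, since it must hold for arbitrarily
correlated states. Its algebraic input is the following. For a group of $K$
colors and a set of $d$ modes, the operators
$A_{st}=\sum_i\psi^\dagger_{is}\psi_{it}$ generate $U(d)$. The highest weights
$q$ which occur satisfy $0\le q_a\le K$, and the quadratic Casimir operator is
\begin{equation}
\sum_{s,t}A_{st}A_{ts}=C(q)=\sum_{a=1}^dq_a(q_a+d+1-2a).
\label{cas}
\end{equation}
Regard $A=(A_{st})$ as one operator on the tensor product of Fock space with
the dual of $\mathbb C^d$. It is a difference of Casimir operators, with
eigenvalues $\frac12[C(q)+d-C(q-e_a)]=q_a+d-a$; this is the characteristic
identity of \cite{green}. Hence $0\le A\le K+d-1$, and so
$A^2\le(K+d-1)A$. The diagonal entries of this inequality, and their
particle-hole conjugates, give
\begin{equation}
\sum_tA_{st}A_{ts}\le(K+d-1)A_{ss},\qquad
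\sum_{t\ne s}A_{ts}A_{st}\le(K+d-1)(K-A_{ss}).
\label{row}
\end{equation}

Now let $\alpha,\alpha'$ be disjoint groups of $K$ colors each. Fix $r$ and an
integer $M\ge2|r|+4$. Call the $d=2N_f(2M+1)$ modes with $|n|\le M$ near, and
the others far. Split $\rho_{ijr}=\rho^<_{ijr}+\rho^>_{ijr}$ accordingly. In a
normalized state $\Phi$, define angles in $[-\frac\pi2,\frac\pi2]$ by
\begin{equation}
\sin\theta_{\alpha nf}=-\frac1K\sum_{i\in\alpha}
\la\psi^\dagger_{inf}\sigma_3\psi_{inf}\ra .
\end{equation}
For $K\ge d$, and with $\sum'$ running over $i\in\alpha$, $j\in\alpha'$, the
claim is that
\begin{align}
{\sum}'\|\rho_{ijr}\Phi\|^2&\ge{\sum}'\|\rho^<_{ijr}\Phi\|^2
-\frac{CK}{M}\sum_{i\in\alpha\cup\alpha'}\la1+T_i\ra ,
\label{far}\\
\frac1{K^2}{\sum}'\Big(\|\rho^<_{ijr}\Phi\|^2
+\|\rho^{<\dagger}_{ijr}\Phi\|^2\Big)&\ge
\sum_{|n|\le M,\,f}\big[1-\cos(\theta_{\alpha,n+r,f}-\theta_{\alpha'nf})\big]
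-Cd\sqrt{d/K},
\label{near}
\end{align}
and that (\ref{far}) also holds for the adjoints. The state $\Phi$ may be a
Fock state at fixed $\lambda$ or a wave function of $\lambda$. To prove this,
let $s+r$ denote the mode $s$ with shifted Fourier index, and put
\[
A_{st}=\sum_{i\in\alpha}\psi^\dagger_{i,s+r}\psi_{i,t+r},\qquad
B_{st}=\sum_{j\in\alpha'}\psi^\dagger_{js}\psi_{jt}.
\]
These two families of operators commute with each other.

For (\ref{far}), drop the positive term $\|\rho^>\Phi\|^2$. Reordering the
fermion operators turns the cross term into
\[
{\sum}'\la\rho^>_{ijr}\Phi,\rho^<_{ijr}\Phi\ra
=-\sum_{s\ {\rm far}}\ \sum_{t\ {\rm near}}\la A_{ts}B_{st}\ra ,
\]
and for the adjoints one obtains the complex conjugate. For far $s$, the modes
$s$ and $s+r$ are both empty or both filled in the reference sea. If they are
empty, write $\la A_{ts}B_{st}\ra=\la B_{ts}\Phi,A_{ts}\Phi\ra$. The first
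inequality in (\ref{row}), applied to the near modes together with $s$, bounds
the sum over $t$ by $\frac12(K+d)\la A_{ss}+B_{ss}\ra$. If they are filled,
write $\la A_{ts}B_{st}\ra=\la A_{st}\Phi,B_{st}\Phi\ra$. The second inequality
then gives $\frac12(K+d)\la2K-A_{ss}-B_{ss}\ra$. In both cases, the expectation
value counts departures from the reference sea. By (\ref{nu}), their number in
one color is at most
\[
\sum_{|n|>M/2,\,f}\nu_{inf}\big(\tfrac\pi2\operatorname{sgn}n\big)
\le\frac CM(1+T_i).
\]
This proves (\ref{far}).

For (\ref{near}), put $X=1-2A/K$ and $Y=1-2B/K$, as matrices in the near
modes. The same reordering shows that the left hand side is exactly
\begin{equation}
\frac12\Big(d-\sum_{s,t}\la X_{ts}Y_{st}\ra\Big)
=\sum_{|n|\le M,\,f}\big(1-\operatorname{Re}\la u'_{nf},u_{nf}\ra\big).
\label{gram}
\end{equation}
Here $u_{nf}$ and $u'_{nf}$ are vectors in a direct sum of copies of the
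Hilbert space. Their components are $X_{ts}\Phi/\sqrt2$ and
$Y_{ts}\Phi/\sqrt2$, where $t$ runs over all near modes and $s$ over the
doublet $(n,f)$. By (\ref{row}),
\[
\sum_tX_{st}X_{ts}=1-\frac4KA_{ss}+\frac4{K^2}\sum_tA_{st}A_{ts}
\le1+\frac{4d}K .
\]
Thus $\|u_{nf}\|^2\le1+4d/K$, and likewise for $u'_{nf}$. Let $e$ be the unit
vector with components $\sigma\delta_{ts}\Phi/\sqrt2$, where $\sigma$ is the
chirality of $s$. Then $\la e,u_{nf}\ra=\sin\theta_{\alpha,n+r,f}$, so the part
of $u_{nf}$ orthogonal to $e$ has norm at most
$\cos\theta_{\alpha,n+r,f}+2\sqrt{d/K}$. The same holds for $u'_{nf}$ with the
angle $\theta_{\alpha'nf}$. The Cauchy-Schwarz inequality for the orthogonal
parts gives
\[
\operatorname{Re}\la u'_{nf},u_{nf}\ra\le
\cos(\theta_{\alpha,n+r,f}-\theta_{\alpha'nf})+C\sqrt{d/K},
\]
which is (\ref{near}).\footnote{Replacing a vector by its length in a
quadratic energy is the idea behind the convexity inequalities for kinetic
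energies in \cite{ll}, Chapter 7. Here, the vectors are rows of an operator
valued density matrix.}

These inequalities can now be applied to any sequence of states $\Psi_N$ with
$\la H\ra\le CN$. By (\ref{stab}), $\la H_{KIN}\ra$ and $\la T\ra$ are $O(N)$.
Restrict $\Psi_N$ to ${\cal A}_0$ and normalize it, calling the result
$\Phi_N$. Since $h\ge-CN$ also outside ${\cal A}_0$,
\begin{equation}
\la h\ra_{\Phi_N}\le\la H\ra_{\Psi_N}+o(N),\qquad
\la T\ra_{\Phi_N}\le CN,\qquad\|\Phi_N-\Psi_N\|\to0 .
\label{restrict}
\end{equation}
The momenta $p^0_{in}=(2\pi n+\lambda_i^0)/L$ form a regular grid of spacing
$2\pi/NL$ on the real line. On ${\cal A}_0$, one has $p_{in}=p^0_{in}+o(1)$
uniformly. Assign the $2\times2$ one-body density matrix of the doublet
$\psi_{inf}$ in the state $\Phi_N$ to the grid cell centered at $p^0_{in}$.
Along a subsequence, the resulting step functions converge weak-$*$ in
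$L^\infty$ to matrices $\Gamma_f(p)$ with $0\le\Gamma_f\le1$. Put
\[
x_f=-\tr\Gamma_f\sigma_3,\qquad y_f=-\tr\Gamma_f\sigma_1,\qquad
\theta_f=\arcsin x_f .
\]
Then $x_f^2+y_f^2\le1$, and so $y_f\le\cos\theta_f$.

All terms in $T$ are nonnegative. One may therefore restrict to a bounded
range of $n$, pass to the limit, and then remove the restriction. This gives
\begin{equation}
\liminf\frac{\la T\ra}{NL}\ge\sum_f\Big(\tau[\theta_f]
+m\int\frac{dp}{2\pi}(\cos\theta_f-y_f)\Big).
\label{kin}
\end{equation}
In particular, $\tau[\theta_f]<\infty$. The Casimir term is $o(N)$ on
${\cal A}_0$, because $v$ has mean zero.

For the Coulomb energy, take an even continuous function $w$ with
$0\le w(k)\le k^{-2}$ which vanishes for $|k|>\Lambda$ and near the points of
$(2\pi/L)\mathbb Z$. Since $\rho_{ijr}^\dagger=\rho_{j,i,-r}$,
\[
V_\Lambda\ge\frac{g^2}{8L}\sum_{i\ne j,\,r}w(k_{ijr})
\big(\rho_{ijr}^\dagger\rho_{ijr}+\rho_{ijr}\rho_{ijr}^\dagger\big).
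\]
Form $G$ groups of $K=\lfloor N/G\rfloor$ consecutive colors, and drop the
terms containing one of the remaining colors. The momenta $p_{in}$ with
$i\in\alpha$ then lie within $o(1)$ of an interval $I_{\alpha n}$ of length
$\delta=2\pi/LG$, and these intervals tile the line. As $N\to\infty$,
$\sin\theta_{\alpha nf}$ converges to the average of $x_f$ over
$I_{\alpha n}$. Call the resulting step function $\sin\theta_f^\delta$.

Let $w_\delta(k)$ be the minimum of $w$ over $[k-3\delta,k+3\delta]$. For large
$N$, $\lambda\in{\cal A}_0$, $i\in\alpha$ and $j\in\alpha'$, the weight
$w(k_{ijr})$ is at least the supremum of $w_\delta(p-p')$ over
$p\in I_{\alpha,n+r}$, $p'\in I_{\alpha'n}$. For large $G$, this supremum
vanishes when $\alpha=\alpha'$. Only finitely many $r$ contribute. One can
thus insert (\ref{far}) and (\ref{near}) with $M$ large and fixed. Using
$K/NL\to\delta/2\pi$, one obtains
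\begin{equation}
\liminf\frac{\la V_\Lambda\ra}{NL}\ge\frac\gamma8\sum_f
\iint_{|p'|\le(2M+1)\pi/L}\frac{dp\,dp'}{(2\pi)^2}\,w_\delta(p-p')
\big[1-\cos(\theta_f^\delta(p)-\theta_f^\delta(p'))\big]-\frac{C_w}M .
\end{equation}
The constant $C_w$ is independent of $G$ and $M$, because the errors from
(\ref{far}) add up to at most $C_wKG\la N+T\ra/(MN^2)$.

Let $G\to\infty$, so that $\theta_f^\delta\to\theta_f$ almost everywhere. Then
let $M\to\infty$, and let $w$ increase to $k^{-2}$ almost everywhere on
$|k|\le\Lambda$. By dominated and monotone convergence, the right hand side
becomes
$\frac\gamma4\sum_f\int_{|k|\le\Lambda}\frac{dk}{2\pi}S_{\theta_f}(k)/k^2$.
Add (\ref{kin}) and the subtraction, and finally let $\Lambda\to\infty$, using
(\ref{uv}) and (\ref{restrict}). Along the chosen subsequence,
\begin{equation}
\liminf\frac{\la H\ra_{\Psi_N}}{NL}\ge\sum_f\Big({\cal E}[\theta_f]
+m\int\frac{dp}{2\pi}(\cos\theta_f-y_f)\Big)\ge N_f\,\varepsilon .
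\label{lower}
\end{equation}
Every subsequence contains one to which this applies. Together with
(\ref{upper}), this proves $E_N/NL\to N_f\varepsilon$.

If $\la H\ra=E_N+o(N)$, equality must hold in (\ref{lower}). Each $\theta_f$
is then a minimizer of ${\cal E}$, so a minimizer exists. For $m>0$, one also
has $y_f=\cos\theta_f$. The two eigenvalues of $\Gamma_f$ then differ by at
least $(x_f^2+y_f^2)^{1/2}=1$, which forces
\[
\Gamma_f=\tfrac12(1-\sigma_3\sin\theta_f-\sigma_1\cos\theta_f).
\]
The observables in (\ref{partc}) are bounded uniformly in $N$, so $\Phi_N$ may
be replaced by $\Psi_N$. Thus (\ref{partc}) follows once the minimizer is
known to be unique.

To see uniqueness, split $\sin\theta=x_e+x_o$ and $\cos\theta=y_e+y_o$ into
even and odd parts. Their four squares add up to one. Put $z=x_o^2$, and let
$\tilde\theta$ be the odd angle with $\sin\tilde\theta=\sqrt z$ for $p>0$. Then
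\[
\tau[\theta]=2\int_0^\infty\frac{dp}{2\pi}(\omega-px_o-my_e)
\ge\tau[\tilde\theta],
\]
and for $m>0$ equality holds only if $\theta=\tilde\theta$. Let $w_\pm$ be
$(p\pm p')^{-2}$ for $|p\pm p'|\le\Lambda$ and zero otherwise, so that
$w_-\ge w_+$ for $p,p'>0$. The Coulomb term of ${\cal E}_\Lambda$ is a positive
multiple of the integral over $p,p'>0$ of
\begin{multline}
(w_-+w_+)(1-x_ex_e'-y_ey_e')-(w_--w_+)(x_ox_o'+y_oy_o')\\
\ge(w_-+w_+)\Big(1-\sqrt{(1-z)(1-z')}\Big)-(w_--w_+)\sqrt{zz'} ,
\end{multline}
where primes denote values at $p'$. The inequality is the Cauchy-Schwarz
inequality for $(x_e,y_e,y_o)$. Its right hand side is the integrand for
$\tilde\theta$, and it is convex in $z$. After $\Lambda\to\infty$, it follows
that every minimizer equals its $\tilde\theta$, and that ${\cal E}-\tau$ is
convex in $z$ on such angles. Since $\tau[\tilde\theta]$ is strictly convex in
$z$, the minimizer is unique.

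It remains to consider finite temperature, where one must show that there is
no entropy of order $N$. The essential estimate is that, for every $b>0$,
\begin{equation}
\sup_\lambda\ \Tr_{\rm Fock}\,e^{-b(T/2+V_{\Lambda_0})}\le e^{o(N)} .
\label{entropy}
\end{equation}
It suffices to bound the trace over the whole Fock space, without Gauss' law.
Choose a large integer $\kappa$, and form $G=\kappa^3$ groups of
$K=2\lfloor N/2G\rfloor$ consecutive colors. Call a group tight if its
eigenvalues lie in an interval of length $2\pi/\kappa^2$. For any $\lambda$, at
most $\kappa^2$ groups are not tight. Hence at most $N/\kappa+2G$ colors lie
outside the tight groups. Within a tight group, the coefficient of
$\rho_{ij0}^\dagger\rho_{ij0}$ in $V_{\Lambda_0}$ is at least $c\kappa/K$.

Apply (\ref{far}) with $r=0$ and $M=\kappa^2$ to two halves of a tight group,
and average over all choices of the halves. Each ordered pair $i\ne j$ then
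occurs with the same probability, which is at least $\frac14$. For large
$\kappa$, and $N$ large depending on $\kappa$, this yields
\begin{equation}
\frac T2+V_{\Lambda_0}\ge\frac T4+\frac{c\kappa}K\sum_{\rm tight}\
\sum_{i\ne j}\rho^{<\dagger}_{ij0}\rho^<_{ij0}-\frac{CN}\kappa ,
\end{equation}
where $i,j$ belong to the same group. Drop from $T$ the near modes of the
tight groups. The remaining terms act on disjoint sets of modes, and the trace
factorizes. A color outside the tight groups contributes a factor of at most
$e^{C_b}$. The far modes of any other color contribute at most
$\exp(C_be^{-c_bM})$.

For the near modes of a tight group, the anticommutation relations give
\[
\sum_{i,j}\rho^{<\dagger}_{ij0}\rho^<_{ij0}+\sum_{s,t}A_{st}A_{ts}
=(K+d)\sum_sA_{ss}.
\]
The terms with $i=j$ add up to at most $Kd^2$. By (\ref{cas}), on a
representation with highest weight $q$ one therefore has
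\[
\sum_{i\ne j}\rho^{<\dagger}_{ij0}\rho^<_{ij0}\ge\sum_aq_a(K-q_a)-Kd^2 .
\]
This representation has dimension at most $(K+1)^{d^2}$, by Weyl's formula.
Its multiplicity is at most $\prod_a\binom K{q_a}$, which is the dimension of
the corresponding weight space in the Fock space of these modes. Using
$q_a(K-q_a)/K\ge\frac12\min(q_a,K-q_a)$, the trace over these modes is at most
\[
(K+1)^{d^2}e^{bc\kappa d^2}\Big[2\big(1+e^{-bc\kappa/2}\big)^K\Big]^d .
\]
Collect the factors, take $N^{-1}$ times the logarithm, and let $N\to\infty$.
The result is at most
$C_b(\kappa^{-1}+e^{-c_b\kappa^2}+d\,e^{-bc\kappa/2})$. Since $d=O(\kappa^2)$,
this tends to zero as $\kappa\to\infty$, which proves (\ref{entropy}).

The eigenvalues are included by means of the Golden-Thompson inequality
\cite{gt}. It states that
$\Tr e^{-(H_1+H_2)}\le\Tr e^{-H_1/2}e^{-H_2}e^{-H_1/2}$ for nonnegative
self-adjoint operators with a densely defined form sum. The $SU(N)$ characters
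form an orthonormal eigenbasis of $H_{KIN}$ in $L^2(\mu)$, with eigenvalues
$g^2LC_2/2$. In terms of Dynkin labels $l_a$, the Casimir invariant obeys
$2C_2\ge\sum_aa(N-a)l_a$. The partition function of $H_{KIN}$ on $L^2(\mu)$ is
therefore at most $\prod_{a\ge1}(1-e^{-b\gamma La/8})^{-2}$, uniformly in $N$.
With $H'=H_{KIN}+T/2+V_{\Lambda_0}$, the estimate (\ref{entropy}) thus gives
\[
\Tr e^{-bH'}\le e^{o(N)}\qquad\mbox{for every }b>0 .
\]
In particular, the spectrum of $H$ is discrete for large $N$. For $0<\eta<1$,
(\ref{stab}) implies $H\ge(1-\eta)E_N+\eta(H'-CN)$. By the min-max principle,
\begin{equation}
-\beta E_N\le\ln\Tr e^{-\beta H}\le-\beta(1-\eta)E_N+C\beta\eta N+o(N).
\end{equation}
Dividing by $N$, and letting first $N\to\infty$ and then $\eta\to0$, completes
(b). The function $N^{-1}\ln\Tr e^{-\beta H}$ is convex in $\beta$ and has a
linear limit, so its derivative converges as well. The Gibbs states therefore
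have $\la H\ra=E_N+o(N)$, which completes (c).

Three remarks may help to place the result. First, nothing is gained by
letting $\lambda$ range over the whole hyperplane. Define the form there on
compactly supported Lipschitz maps. Multiply such a map by a function which
cuts off a neighborhood of width $\eta$ of the zeros of $J$. Since $J$ vanishes
quadratically, the change in the form norm is $O(\eta^{1/2})$. The operator is
therefore a direct sum over the fundamental domains. The residual gauge
transformations, which permute the colors and shift the Fourier indices, map
the summands unitarily onto each other. This is the statement of \cite{eng}.
The theorem then shows that, for $SU(N)$ at fixed $L$, a leading order
modification of the kind proposed in \cite{wad2} does not occur. The normalized
Wilson loops vanish, and the vacuum energy is of order $N$ and linear in $N_f$.

Second, translation invariance of the vacuum was not assumed. The vectors in
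(\ref{gram}) contain the matrix elements between different momenta, which
would describe a crystal, together with all quantum fluctuations. The bound on
their lengths shows that neither can lower the energy at order $N$. Nor was it
assumed that the averaged density matrix is a projector. For $m>0$, this
emerged from the case of equality in (\ref{lower}).

Finally, the limits of the result should be stated. The parameters $L$,
$\beta$ and $N_f$ are held fixed as $N\to\infty$. The corrections in (b) are
shown to be $o(N)$, whereas large $N$ counting suggests $O(1)$; this sharper
bound is not proved here. Statements (a) and (b) include massless quarks, while
(c) requires $m>0$ and does not cover the unsmeared condensate.

\end{document}
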